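# The exact chromatic number of random Kneser graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keep each edge of the Kneser graph $KG_{n,k}$ independently with a fixed probability $p>0$. We prove that if $k\ge 0.81\log_2\log_2 n$, then the chromatic number is asymptotically almost surely exactly $n-2k+2$. This answers a question of Kupavskii, and the range of $k$ is optimal up to the constant. The same exact result holds for Kneser hypergraphs of every even uniformity.

## 1. Introduction

The Kneser hypergraph $KG^r_{n,k}$ has vertex set $\binom{[n]}k$, and its edges are the sets of $r$ pairwise disjoint vertices. We omit $r$ when $r=2$. Lovász [9] for $r=2$, and Alon, Frankl and Lovász [2] in general, proved that
$$\chi(KG^r_{n,k})=\Big\lceil \frac{n-r(k-1)}{r-1}\Big\rceil\qquad(n\ge rk).\tag{1}$$
Let $KG^r_{n,k}(p)$ be obtained by keeping each edge independently with a fixed probability $p\in(0,1)$. Call $\chi(KG^r_{n,k})-\chi(KG^r_{n,k}(p))$ the *loss*.

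**Previous results.** The loss was first studied by Kupavskii [7] and by Alishahi and Hajiabolhassan [1]. The best previous bounds for growing $k$ are the following. They hold asymptotically almost surely (a.a.s.) as $n\to\infty$.

* Kupavskii [8, Theorem 1] showed that for $r=2$ the loss is at most $2$ if $n-2k\le cn^{2/3}(\log n)^{-1/3}$, and at most $2l$ if $k\ge C(n\log n)^{1/l}$. For $r\ge3$ he showed that it is bounded when $k$ is at least a fixed positive power of $\log n$.
* Kiselev and Kupavskii [6], using a construction of Kaiser and Stehlík [5], proved that $\chi(KG_{n,k}(1/2))\ge n-2k-10$ for $k\ge(1+\varepsilon)\log_2\log_2n$. This is a loss of at most $12$.

Kupavskii [7] asked whether the loss is a.a.s. zero for some $k=k(n)$. He repeated the question, and extended it to hypergraphs, in [8, Section 6]. To my knowledge, no case with $n-rk\to\infty$ was known.

**Theorem 1.** *Fix $p\in(0,1)$ and an even $r\ge2$. If $0.81\log_2\log_2n\le k\le n/r$, then a.a.s.*
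$$\chi(KG^r_{n,k}(p))=\chi(KG^r_{n,k}).$$
*In particular, for $r=2$, a.a.s. $\chi(KG_{n,k}(p))=n-2k+2$.*

The order $\log\log n$ is best possible [8, Section 5]. Indeed, if $k\le(1-\varepsilon)\log\log n/(r\log r)$, then a.a.s. some set of $rk+r-2$ elements spans no retained edge, and this saves a colour. For graphs, the optimal constant therefore lies between $1/2$ and $0.81$. We do not determine it, and we do not treat odd $r$.

The main step is a doubly exponential probability bound.

**Theorem 2.** *Fix $p\in(0,1)$ and $1<\lambda<64/27$. For all large $k$ and all $2k\le n\le k^5$,*
$$\Pr\big[\chi(KG_{n,k}(p))\le n-2k+1\big]\le\exp(-\lambda^k).$$

Kiselev and Kupavskii [6, Section 2.1] asked for the least number of monochromatic edges in a colouring of $KG_{n,k}$ with $n-2k+1$ colours. They gave the bounds $(2+o(1))^k$ from below and $\frac12\binom{2k}k$ from above. We improve the lower bound.

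**Corollary 3.** *Fix $1<\lambda<64/27$. For all large $k$ and all $n\ge2k$, every colouring of $KG_{n,k}$ with $n-2k+1$ colours has a colour class spanning at least $\lambda^k$ edges.*

**Outline.** A colouring with $n-2k+1$ colours gives an odd map on a cubical complex whose top faces correspond to oriented Kneser edges. A parity argument produces a long path of faces on which the map has odd degree. The key Lemma 6 shows that, unless the random graph is locally exceptional, the colouring is rigid near such a face. Rigidity leaves only $n^{O(k)}$ relevant local patterns. Each pattern has probability $\exp(-\Omega(k^2))$, so a union bound applies.

Several ingredients are borrowed. Popular colours come from [8], where the method is credited to Alon. Averaging over orders and deleting star colours come from [6]. The alternating chains in Section 3 are those of Ky Fan's lemma [4], and the count of alternating pairs is modelled on the van Kampen obstruction. Lemma 6 is similar in spirit to Chen's theorem [3]. The passage to hypergraphs adapts the product argument of [2].

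## 2. Properties of the random graph

Sections 2–5 prove Theorem 2. Let $k$ be large, $n\le k^5$, $G=KG_{n,k}(p)$ and $d=n-2k$. For $d=0$ the probability in question is $(1-p)^{\binom{2k}k/2}$, so assume $d\ge1$.

The words *adjacent* and *neighbour* refer to $G$, while *edge* means any edge of $KG_{n,k}$. We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. Implicit constants may depend on $p$. Put
$$R=30,\quad K=4R+4,\quad q=2RK+2,\quad \delta=p^K/2,\quad \rho=\lceil k^{1/2}\rceil,\quad \ell=\lceil k^{1/4}\rceil .$$

A set $S\subseteq[n]$ with $|S|\ge k$ has *level* $|S|-k$. It is *low* if its level is at most $2R$, and *high* otherwise. Put $N_S=\binom{|S|}k$.

A *block* is an ordered pair $(S,T)$ of disjoint sets of size at least $k$, and its *reverse* is $(T,S)$. Blocks are ordered by componentwise inclusion. A *cell* is a block $(A,B)$ with $|A|=|B|=k$, that is, an oriented edge. Given a linear order on $[n]$, a block is *alternating* if its elements, read in order, belong alternately to its two sides.

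The *distance* between cells $(A,B)$ and $(A',B')$ is $|A\setminus A'|+|B\setminus B'|$. An edge is within distance $s$ of a cell if one of its orientations is. A ball of radius $O(\rho)$ contains $n^{O(\rho)}=2^{o(k)}$ cells.

We need three kinds of exceptional configurations.

**Traps.** Let $T$ be a $(k+1)$-set, and let $\mathcal W$ be a nonempty family of at most $K$ $k$-sets disjoint from $T$. The pair $(T,\mathcal W)$ is a *trap* if $\mathcal W$ has fewer than $\delta k$ common neighbours in $\binom Tk$. Its *lines* are the pairs $(T,W)$ with $W\in\mathcal W$. The edges of the line $(T,W)$ are those joining $W$ to $\binom Tk$, and the edges of the trap are those of its lines.

The trap *spoils* a cell $(A,B)$, and also its reverse, if
$$B\subset T,\qquad A\cap T=\emptyset,\qquad A\cup\textstyle\bigcup\mathcal W\ \text{ is low}.$$
All edges of the trap are then within distance $2R+1$ of the cell.

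**Bad blocks.** A block $(S,T)$ is *bad* if it or its reverse satisfies one of the following.

* **(B1)** $S$ has level at most $2R+1$, $T$ has level at least $R$, and some family of at most $q$ members of $\binom Sk$ has at most $N_T/n$ common neighbours in $\binom Tk$.
* **(B2)** Both levels are at least $R$, and there are subfamilies of $\binom Sk$ and $\binom Tk$, of sizes at least $N_S/n^2$ and $N_T/n^2$, with no adjacent pair between them.

**Irregular cells.** Let $e=(A,B)$ be a cell and $D=[n]\setminus(A\cup B)$. Call $e$ *regular* if it and its reverse satisfy all of the following.

* **(L1)** There are no $\ell$ traps, no two sharing a line, all of whose edges are within distance $2\rho$ of $e$.
* **(L2)** Let $y$ be any function from a subset of $B$ to $D$ such that $y(b)\ne y(b')$ for at least $k^{3/2}$ pairs $\{b,b'\}$. Then $A$ is adjacent to $B-b-b'+y(b)+y(b')$ for one such pair.
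* **(L3)** Let $A^\circ\subseteq A$ and $B^\circ\subseteq B$ have size at least $\delta k/4$. Let $X(a),Y(b)\subseteq D$, for $a\in A^\circ$ and $b\in B^\circ$, be any sets of size at most $6$. Then for some $a\in A^\circ$ and $b\in B^\circ$, the sets $A-a+x$ and $B-b+y$ are adjacent for all distinct $x\in X(a)+b$ and $y\in Y(b)+a$.

**Proposition 4.** *With probability at least $1-\exp(-\lambda^k)$, there is a linear order on $[n]$ such that every cell within distance $2\rho$ of an alternating cell is regular and lies in no bad block.*

*Proof.* Put $m=\lceil2\lambda^k\rceil$.

*Step 1: there are few irregular cells.* Fix a cell. In (L1) there are $2^{o(k)}$ candidates for each trap. Two different lines share at most one edge. So if we expose $\ell$ candidates without common lines in turn, each has at most $K^2\ell=o(k)$ previously exposed edges. By Chernoff's inequality, each is a trap with conditional probability $\exp(-\Omega(k))$. Hence (L1) fails with probability $\exp(-\Omega(k^{5/4}))$.

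Condition (L2) fails with probability at most $(n+1)^k(1-p)^{k^{3/2}}$. In (L3), different pairs $(a,b)$ involve disjoint sets of at most $49$ edges. So (L3) fails with probability at most $n^{O(k)}(1-p^{49})^{\delta^2k^2/16}$.

There are at most $n^{2k}$ cells, so the expected number of irregular cells is $o(1)$. Regularity of a cell depends only on the edges within distance $2\rho$ of it. Thus the probability that there are $m$ irregular cells for which these edge sets are pairwise disjoint is at most $\exp(-m)$. Taking a maximal such family shows that, outside this event, there are at most $m2^{o(k)}$ irregular cells.

*Step 2: a small set of edges accounts for all bad blocks.* A *test* $\tau$ is a block $(S,T)$ together with one of the conditions (B1), (B2) whose level requirements it meets. The test *fails* if that condition holds. Let $E_\tau$ be the set of $N_SN_T$ edges between $\binom Sk$ and $\binom Tk$. Give $\tau$ the weight
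$$w_\tau=N_T/n\ \text{ for (B1)},\qquad w_\tau=N_SN_T/n^5\ \text{ for (B2)}.$$
Since $\binom{k+R}k\ge k^{30}/30!$ and $n\le k^5$, we have $w_\tau\ge k^{24}$. Also $|E_\tau|\le k^{O(1)}w_\tau$. There are at most $2\cdot3^n$ tests, so $\sum_\tau\exp(-w_\tau)\le1/2$.

Conditionally on the states of any $w_\tau$ or fewer edges of $E_\tau$, the test fails with probability at most $\exp(-2w_\tau)$:

* For (B1), there are $k^{O(1)}$ families to consider, and at least $N_T/2$ members of $\binom Tk$ meet no conditioned edge. Chernoff's inequality gives the bound $k^{O(1)}\exp(-\Omega(nw_\tau))$.
* For (B2), the bound is $2^{N_S+N_T}(1-p)^{(n-1)w_\tau}$, and $N_S+N_T\le w_\tau$.

Call a sequence of tests *fresh* if each term $\tau$ shares at most $w_\tau$ edges with the union of the earlier terms. All tests in a given fresh sequence fail with probability at most $\prod\exp(-2w_\tau)$. So the probability that some fresh sequence of failing tests has total weight at least $m$ is at most
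$$\exp(-m)\sum_{j\ge1}\Big(\sum_\tau\exp(-w_\tau)\Big)^j\le\exp(-m).$$

Outside this event, take a maximal fresh sequence of failing tests, and let $E_0$ be the union of its edge sets. Then $|E_0|\le k^{O(1)}m$. By maximality, every bad block $(S,T)$ has at least $N_SN_T/k^{O(1)}$ of its edges in $E_0$.

*Step 3: a random order.* Fix $G$ satisfying the conclusions of Steps 1 and 2. This excludes probability at most $2\exp(-m)\le\exp(-\lambda^k)$. Order $[n]$ uniformly at random. A fixed cell then gives a uniformly random word with $k$ letters of each of two kinds.

Deleting a letter lowers the number of runs by at most two, and inserting a letter does not lower it. So if the cell is within distance $s$ of an alternating cell, its word has at least $k-s$ runs of each letter. Specifying the first letter and the run lengths shows that there are at most $2\big(\sum_{j\le s}\binom kj\big)^2$ such words.

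Consecutive values of $\binom kj^2/\binom{k+j}k$ have ratio $\frac{(k-j)^2}{(j+1)(k+j+1)}$. The maximum is therefore at $j=k/3+O(1)$, and by Stirling's formula it is at most $k^{O(1)}(27/16)^k$. Dividing by $\binom{2k}k$ gives
$$\Pr[\text{a fixed cell is within distance $s$ of an alternating cell}]\le k^{O(1)}\binom{k+s}k\Big(\frac{27}{64}\Big)^k.\tag{2}$$

Hence some irregular cell is within distance $2\rho$ of an alternating cell with probability at most $m2^{o(k)}(27/64)^k$.

Next suppose that a bad block with levels $i,j$ contains a cell within distance $2\rho$ of an alternating cell. Then at least $\binom{k+i}k\binom{k+j}k/k^{O(1)}$ edges of $E_0$ are within distance $i+j+2\rho$ of an alternating cell. We have
$$\binom{k+i+j+2\rho}k\le\binom{k+i}k\binom{k+j}k\binom{k+2\rho}k,$$
and the last factor is $2^{o(k)}$. By (2) and Markov's inequality, this event also has probability at most $m2^{o(k)}(27/64)^k$.

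There are at most $n^2$ pairs $(i,j)$. Since $\lambda<64/27$, the total probability is $o(1)$, so a suitable order exists. ∎

From now on fix $G$ as in Proposition 4, and relabel $[n]$ so that the order is the usual one. Suppose that $c$ is a proper colouring of $G$ with $d+1$ colours. To prove Theorem 2 it suffices to reach a contradiction.

## 3. An odd map and its local degrees

For $|Z|\ge k$, let $C(Z)$ be the set of colours used on $\binom Zk$. Let $\operatorname{pop}(Z)$ be the set of colours used there at least $N_Z/n^2$ times. The other colours together cover at most $N_Z/n$ sets, so $\operatorname{pop}(Z)\neq\emptyset$.

We assign to $Z$ a probability vector $u(Z)\in\mathbb R^{d+1}$, indexed by the colours.

* If $Z$ is high, $u(Z)$ is uniform on $\operatorname{pop}(Z)$.
* If $Z$ is low, the support of $u(Z)$ is a fixed subset of $C(Z)$ of size $\min(K,|C(Z)|)$.

Write $\mathbf 1_\gamma$ for the unit vector of colour $\gamma$. Choosing the low vectors independently and uniformly with these supports, we get the following with probability one.

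> **(Gen)** If $Z$ is low and $|C(Z)|\ge K$, then $u(Z)$ is not a linear combination of fewer than $K$ vectors taken from the unit vectors and the vectors $u(Z')$ with $Z'\ne Z$ low.

For a block $(S,T)$, let $F(S,T)$ be the face of $[-1,1]^n$ on which the coordinates in $S$ equal $1$ and those in $T$ equal $-1$. These faces form a centrally symmetric $d$-dimensional complex, whose $d$-faces correspond to cells. In its barycentric subdivision, the vertices are blocks and the simplices are chains of blocks. Define
$$f(S,T)=u(S)-u(T),$$
and extend $f$ affinely over the simplices. This is an odd map into the hyperplane of vectors with sum zero, which we identify with $\mathbb R^d$.

No simplex contains antipodal vertices. We can therefore perturb the vertex values to get an odd map $\tilde f$ such that, for each $j$, the coordinates $\tilde f_1,\dots,\tilde f_j$ have no common zero on a simplex of dimension less than $j$.

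For a cell $e$, let $\omega(e)\in\mathbb F_2$ be the degree modulo $2$ of $\tilde f:\partial F(e)\to\mathbb R^d\setminus\{0\}$. Take the perturbation small enough that $\omega(e)$ is also the degree of $f$ whenever $f$ has no zero on $\partial F(e)$. Call $e$ *odd* if $\omega(e)=1$. The reverse of an odd cell is odd.

For disjoint $(k-1)$-sets $A_0,B_0$, the *check* at $(A_0,B_0)$ is the set of all cells $(A_0+x,B_0+y)$. Two cells in a common check are at distance at most $2$.

**Lemma 5.**

(a) *Every check contains an even number of odd cells.*

(b) *Some alternating cell is joined to its reverse by a sequence of odd cells in which consecutive cells are at distance at most $2$.*

*Proof.* We use chains over $\mathbb F_2$, regarding a face as the sum of its top simplices. For a $j$-simplex $\sigma$, let $z_j(\sigma)$ indicate that $\tilde f_1,\dots,\tilde f_j$ have a common zero in $\sigma$. Such a zero is unique, and $z_0=1$. For $j<d$, let $z_j^+(\sigma)$ indicate that in addition $\tilde f_{j+1}>0$ at this zero.

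The common zeros of $\tilde f_1,\dots,\tilde f_{j-1}$ in a $j$-simplex form either the empty set or a segment joining two facets. This and the oddness of $\tilde f$ give
$$z_j(\sigma)=z_{j-1}^+(\partial\sigma),\qquad z_j(\sigma)=z_j^+(\sigma)+z_j^+(-\sigma),\tag{3}$$
where $-\sigma$ is the antipodal simplex. Counting preimages of a ray gives $\omega(e)=z_{d-1}^+(\partial F(e))=z_d(F(e))$.

(a) Every $(d-1)$-face lies in zero or two of the faces $F(e)$ of a given check. So their boundaries sum to zero.

(b) For $0\le j\le d$, let $H_j$ be the sum of the faces $F(S,T)$ over alternating blocks with $n-j$ elements whose least element is in $S$. Then $\partial H_j=H_{j-1}+(-H_{j-1})$. Indeed, count the ways to delete one letter of a word so as to get an alternating word starting with $S$. There is one way if the word is alternating, and zero or two otherwise.

By (3), $z_d(H_d)=\dots=z_0(H_0)=1$. Counting both orientations, the number of odd alternating cells is therefore $2$ modulo $4$.

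Join two odd cells if they lie in a common check, and let $M$ be a connected component. We claim that $M$ contains an even number of alternating cells.

Let $\mathcal C$ be the $\mathbb F_2$-space with basis $\binom{[n]}k$, and let $\partial$ now be the simplicial boundary operator on it. Its kernel $\mathcal Z$ is spanned by the boundaries of $(k+1)$-sets. By (a), $M$ meets every check in an even number of cells. This says that
$$\sum_{(A,B)\in M}A\otimes B\ \in\ \ker(\partial\otimes\partial)=\mathcal Z\otimes\mathcal C+\mathcal C\otimes\mathcal Z.$$

Define a bilinear form $I$ on $\mathcal C$ by letting $I(A,B)$ indicate that $A$ and $\{b+\frac12:b\in B\}$ alternate. For disjoint $A,B$, it indicates that the cell $(A,B)$ is alternating. Close the real line into a circle. The shifted points of $B$ cut it into $k$ arcs, and $I(A,B)=1$ exactly when $A$ has one point in each arc. A $(k+1)$-set has zero or two such subsets $A$. So $I$ vanishes on $\mathcal Z\otimes\mathcal C$, and likewise on $\mathcal C\otimes\mathcal Z$. The claim follows.

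Two distinct components exchanged by reversal thus contribute a multiple of $4$ alternating cells. Hence some component that is its own reverse contains an alternating cell. ∎

## 4. Rigidity at an odd cell

Call a cell *clean* if it is not spoiled and lies in no bad block. Every block $(S,T)$ containing a clean cell has the following properties, and so does its reverse.

* **(G1)** If $S$ is low, $T$ has level $1$ and $|C(T)|\le K$, then $C(T)\not\subseteq C(S)$.
* **(G2)** If $S$ has level at most $2R+1$ and $T$ has level at least $R$, then no set $\Gamma\subseteq C(S)$ with $|\Gamma|\le q$ contains $\operatorname{pop}(T)$.
* **(G3)** If both levels are at least $R$, then $\operatorname{pop}(S)\cap\operatorname{pop}(T)=\emptyset$.

Indeed, if (G1) fails, choose one member of $\binom Sk$ of each colour in $C(T)$. Since $c$ is proper, these sets have no common neighbour in $\binom Tk$, so they give a trap spoiling the cell. In the same way, a failure of (G2) gives (B1), and a failure of (G3) gives (B2).

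**Lemma 6.** *Let $e=(A,B)$ be clean and odd, and put $D=[n]\setminus(A\cup B)$. Then $A$ and $B$ have the same colour $c_0$. Moreover, there is a bijection $\pi$ from $D$ to the other $d$ colours such that*
$$C(A+x)=C(B+x)=\{c_0,\pi(x)\}\qquad(x\in D),\tag{4}$$
$$C(A+x+z)\cup C(B+x+z)\subseteq\{c_0,\pi(x),\pi(z)\}\qquad(x,z\in D).\tag{5}$$

*Proof.* For $A\subseteq S\subseteq A\cup D$, let $P_A(S)$ be the union of $\operatorname{pop}(S')$ over all $S'$ of level at least $R$ with $A\subseteq S'\subseteq S$. Define $P_B(T)$ in the same way. By (G3), $P_A(S)\cap P_B(T)=\emptyset$ for every block $(S,T)$ containing $e$.

Define $g$ on $F(e)$ just as $f$, except that for high $S$ and high $T$ we use the uniform vectors on $P_A(S)$ and $P_B(T)$. Put $f_t=(1-t)f+tg$ for $0\le t\le1$.

A point of $F(e)$ lies in the relative interior of a simplex $(S_1,T_1)<\dots<(S_j,T_j)=(S,T)$. We call $(S,T)$ its *top block*. At this point $f_t=\mu-\nu$, where $\mu$ is the probability vector contributed by the $S_i$, and $\nu$ is that contributed by the $T_i$. On each side, the low sets contribute at most $1+2RK=q-1$ colours.

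**Claim.** *Suppose that $\mu-\nu=s(\mathbf 1_\gamma-\mathbf 1_{c(A)})$, where $s\ge0$ and $\gamma\ne c(A)$. Then $T$ is low. If $S$ is also low, then $T=B$.*

The hypothesis gives
$$\operatorname{supp}\nu\subseteq\operatorname{supp}\mu\cup\{c(A)\},\qquad \operatorname{supp}\mu\subseteq\operatorname{supp}\nu\cup\{\gamma\}.\tag{6}$$

Suppose that $T$ is high. Then $\operatorname{pop}(T)$ lies in $\operatorname{supp}\nu$ and is disjoint from $P_A(S)$. So each of its colours equals $c(A)$ or is contributed by a low $S_i$. These are at most $q$ colours, all in $C(S^-)$, where $S^-$ is the largest low set among $A,S_1,\dots,S_j$. This contradicts (G2) for $(S^-,T)$.

Now suppose that $S$ and $T$ are both low. The hypothesis is a linear relation among two unit vectors and the vectors $u(Z)$ of at most $4R+2$ distinct sets $Z$. Each $u(Z)$ has a nonzero coefficient. By (Gen), every such $Z$ has $|C(Z)|<K$. Hence $\operatorname{supp}\mu=C(S)$ and $\operatorname{supp}\nu=C(T)$, and (6) gives $C(T)\subseteq C(S)$. If there were some $y\in T\setminus B$, then $(S,B+y)$ would violate (G1). This proves the Claim.

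Apply the Claim and its mirror image with $s=0$. They show that $f_t$ can vanish only at the centre of $F(e)$, and only if $c(A)=c(B)$. Since $e$ is odd, $f$ must have a zero in $F(e)$. So $c(A)=c(B)=c_0$. By homotopy, $g$ has odd degree on $\partial F(e)$, and therefore $g(\partial F(e))$ meets every ray from the origin.

Fix $\gamma\ne c_0$. Take a boundary point where $g$ is a positive multiple of $\mathbf 1_\gamma-\mathbf 1_{c_0}$, and let $(S,T)$ be its top block. By the Claim, $T$ is low. There are two cases.

**(a) $S$ is low.** Then $T=B$ and $S\ne A$. As in the Claim, $\operatorname{supp}\mu=C(S)$, so (6) gives $C(S)\subseteq\{c_0,\gamma\}$. Take $x\in S\setminus A$. By (G1), $C(A+x)\ne\{c_0\}$, so $C(A+x)=\{c_0,\gamma\}$.

**(b) $S$ is high.** Put $\Gamma=\operatorname{supp}\nu$, so that $\Gamma\subseteq C(T)$ and $|\Gamma|\le q-1$. By (6), $P_A(S)\subseteq\Gamma\cup\{\gamma\}$. Together with (G2), this shows that every $S'$ of level $R$ with $A\subseteq S'\subseteq S$ satisfies
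$$\gamma\in\operatorname{pop}(S')\subseteq\Gamma\cup\{\gamma\}.$$

The opposite ray gives one of the mirror alternatives (a′), (b′), with $A$ and $B$ exchanged.

Suppose that (b) and (b′) hold. Both high sets have more than $2R$ elements in $D$. So we can choose disjoint sets of level $R$, containing $A$ and $B$ respectively, in both of which $\gamma$ is popular. This contradicts (G3).

Suppose that (b) and (a′) hold, with $C(B+y)=\{c_0,\gamma\}$. Choose $S'$ in (b) avoiding $y$. Then $\Gamma\cup\{\gamma\}\subseteq C(T\cup\{y\})$, which contradicts (G2) for $(T\cup\{y\},S')$. The pair (a), (b′) is excluded symmetrically.

So (a) and (a′) hold: $C(A+x)=C(B+y)=\{c_0,\gamma\}$ for some $x,y\in D$. By (G1), $x=y$. Different colours $\gamma$ give different elements $x$, and $|D|=d$. This proves (4).

Finally, suppose that $\pi(w)\in C(A+x+z)$ with $w\notin\{x,z\}$. Then $C(B+w)\subseteq C(A+x+z)$, contrary to (G1). This and its mirror image prove (5). ∎

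## 5. Proof of Theorem 2

**Lemma 7.** *Let $e$ be a regular odd cell such that no cell within distance $2$ of $e$ lies in a bad block. Then $e$ is spoiled.*

*Proof.* Call a cell *rigid* if it is clean and odd. Suppose that $e=(A,B)$ is not spoiled, so that it is rigid. Using Lemma 6, rename the colours so that $c_0=0$ and $\pi(x)=x$ for $x\in D$.

For $a\in A$ and $b\in B$, the check at $(A-a,B-b)$ consists of the cells
$$(A-a+x,\ B-b+y),\qquad x,y\in D\cup\{a,b\},\quad x\ne y.\tag{7}$$
We find $a,b$ for which $e$ is the only odd cell in this check, contradicting Lemma 5(a).

*Step 1: after discarding $O(\ell)$ values of $a$ and $b$, no cell (7) is spoiled.*

Consider all traps $(T,\mathcal W)$ that spoil a cell $(A',B')$ of the form (7), for any $a,b$, with $B'\subset T$. Choose a maximal family of them with no common lines. By (L1), it has fewer than $K\ell$ lines in total. Each of these lines $(T,W)$ has $|A\setminus W|\le2R+1$ and $|B\setminus T|\le1$. Discard the elements of all these sets $A\setminus W$ and $B\setminus T$.

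Suppose that $a,b$ remain, and that a trap with $B'\subset T$ spoils a cell $(A',B')$ in their check. By maximality, the trap has one of the chosen lines $(T,W)$. Thus $a\in W$ and $b\in T$, so $A\subseteq A'\cup W$ and $B\subset T$. The same trap then spoils $e$, a contradiction. Traps with $A'\subset T$ are handled symmetrically.

*Step 2: for at least $\delta k/2$ values of $b$, no cell $(A,B-b+y)$ with $y\in D$ is rigid.*

Suppose not, and choose such an element $y(b)$ for more than $k-\delta k/2$ values of $b$. By Lemma 6, each set $B-b+y(b)$ has colour $0$.

For any $y\in D$, the pair $(B+y,\{A\})$ is not a trap. So at least $\delta k$ of the $k$-subsets of $B+y$ have nonzero colour, and the value $y$ is taken at most $k-\delta k$ times. It follows that at least $\delta k^2/8\ge k^{3/2}$ pairs $\{b,b'\}$ have distinct values $y=y(b)$ and $y'=y(b')$.

For such a pair, apply (4) to the rigid cell $(A,B-b+y)$. It gives
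$$C(B-b+y+y')=C(A+y')=\{0,y'\}.$$
Similarly, $C(B-b'+y+y')=\{0,y\}$. So $B-b-b'+y+y'$ has colour $0$ and is not adjacent to $A$. This contradicts (L2).

Symmetrically, for at least $\delta k/2$ values of $a$, no cell $(A-a+x,B)$ with $x\in D$ is rigid.

*Step 3: the other rigid cells use few elements.*

For $a\in A$, let $X(a)$ be the set of $x\in D$ such that (7) is rigid for some $b,y$. We show that $|X(a)|\le6$. For each $x\in X(a)$ fix such a cell $(A',B')$. The common colour of $A'$ and $B'$ lies in $C(A+x)=\{0,x\}$.

Suppose that this colour is $x$. By (4), $B'$ cannot have colour $x$ if $y=b$ or $y\in D-x$. So $y=a$. Applying (4) to $(A',B')$ shows that $B'+b=B+a$ carries exactly two colours, which must be $0$ and $x$. Hence at most one $x\in X(a)$ is of this type.

Suppose that the colour is $0$, and let $\pi'$ be the bijection of $(A',B')$. For $z\in D\setminus\{x,y\}$, equations (4) and (5) give
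$$C(A-a+x+z)=\{0,\pi'(z)\}\subseteq\{0,x,z\}.$$
As $\pi'$ is injective, $C(A-a+x+z)=\{0,z\}$ for all $z\in D-x$, with at most two exceptions. If $x\ne x'$ are both of this type, then one is an exception for the other, because $C(A-a+x+x')$ cannot equal both $\{0,x'\}$ and $\{0,x\}$. So the number $j$ of elements of this type satisfies $\binom j2\le2j$, which gives $j\le5$.

Thus $|X(a)|\le6$. Symmetrically, the set $Y(b)$ of $y\in D$ such that (7) is rigid for some $a,x$ has size at most $6$.

*Step 4: conclusion.*

Let $A^\circ$ and $B^\circ$ consist of the elements given by Step 2 that were not discarded in Step 1. Both have size at least $\delta k/4$. Take $a,b$ as in (L3).

By Lemma 5(a), their check contains an odd cell (7) other than $e$. By Step 1 and the hypothesis on bad blocks, this cell is rigid. By Step 2, $x\ne a$ and $y\ne b$. Hence $x\in X(a)+b$ and $y\in Y(b)+a$. Its two sets are adjacent by (L3), but they have the same colour by Lemma 6. This is a contradiction. ∎

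Now take the sequence of odd cells from Lemma 5(b), starting at an alternating cell $e_0$. It ends at distance $2k$ from $e_0$ and moves in steps of at most $2$. So for each $1\le i\le\ell$, it contains a cell $e_i$ at distance $10Ri$ or $10Ri+1$ from $e_0$.

For large $k$ these distances are at most $\rho$. By Proposition 4 and Lemma 7, each $e_i$ is spoiled by a trap. Distinct cells $e_i$ are at distance greater than $4R+2$ from each other and from each other's reverses. Hence these $\ell$ traps share no edge, and so no line. All their edges are within distance $2\rho$ of $e_0$. This contradicts (L1) for $e_0$ and proves Theorem 2. ∎

## 6. Large ground sets and hypergraphs

Call a family a *star* if all its members contain a common element. The empty family counts as a star.

**Lemma 8.** *Let $\mathcal F$ be a family of $k$-sets, and let $\mathcal F'$ consist of those members that are disjoint from at most $J$ members of $\mathcal F$. If $\mathcal F'$ is not a star, then there are at most $k^2$ two-element sets such that all but at most $(k+1)J$ members of $\mathcal F$ contain one of them.*

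*Proof.* Choose $A\in\mathcal F'$, and for each $x\in A$ choose $B_x\in\mathcal F'$ avoiding $x$. All but at most $(k+1)J$ members of $\mathcal F$ meet $A$ and every $B_x$. Each such member contains a pair $\{x,y\}$ with $x\in A$ and $y\in B_x$. ∎

The next lemma is a version of the star lemma of Kiselev and Kupavskii [6]. We give a proof for every fixed $p$. Write $G[U]$ for the subgraph of $G=KG_{n,k}(p)$ induced on $\binom Uk$.

**Lemma 9.** *Let $n\to\infty$ with $\log n\le3^k$. A.a.s., for every $U\subseteq[n]$ with $|U|>k^5$, every proper colouring of $G[U]$ with at most $|U|$ colours has a class that is a star.*

*Proof.* Put $\Lambda=2k\log n/p$. A.a.s. every independent family $\mathcal F$ of $G$ contains at most $\Lambda|\mathcal F|$ disjoint pairs, since $\sum_{s\ge1}n^{ks}\exp(-p\Lambda s)=o(1)$.

Write $v=|U|$ and $N=\binom vk\ge v^{4k/5}$. The quantities $v$, $\Lambda$, $\log n$ and $p^{-4k}$ are all $N^{o(1)}$, uniformly in $v$.

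Consider a colouring with no star class, and apply Lemma 8 with $J=\sqrt N$ to each class $\mathcal F$. We have $|\mathcal F\setminus\mathcal F'|\le2\Lambda\sqrt N$. So, apart from $N^{1/2+o(1)}$ exceptional sets in total, each colour $\gamma$ has one of two descriptions.

1. All its sets contain an element $x_\gamma\in U$. Since the full class is not a star, we can also choose a set $W_\gamma$ of colour $\gamma$ avoiding $x_\gamma$.
2. All its sets contain one of at most $k^2$ specified pairs.

Record $U$, the list of all $(x_\gamma,W_\gamma)$, and the specified pairs. For each $v$ there are $n^{O(k^2v)}=\exp(N^{o(1)})$ possible records.

Fix a possible record, independently of $G$. Call $A\in\binom Uk$ *typical* if:

* it contains no specified pair;
* it contains $x_\gamma$ for at most $4k$ indices $\gamma$;
* it is disjoint from $W_\gamma$ whenever $x_\gamma\in A$;
* it is none of the sets $W_\gamma$.

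A uniformly random $A$ violates these conditions with probabilities at most $k^4/v$, $1/4$, $k^3/v$ and $v/N$, respectively. So at least $N/2$ sets are typical.

Call a typical set $A$ *successful* if it is adjacent to every $W_\gamma$ with $x_\gamma\in A$. These events are independent, and each has probability at least $p^{4k}$. By Chernoff's inequality there are $N^{1-o(1)}$ successful sets, except with probability $\exp(-N^{1-o(1)})$. By a union bound, a.a.s. this holds for all $v$ and all records.

For the record of our colouring, some successful set $A$ is therefore not exceptional. It contains no specified pair, so its colour $\gamma$ has the first description, and $x_\gamma\in A$. Then $A$ is adjacent to $W_\gamma$, which has the same colour. This is a contradiction. ∎

**Proof of Theorem 1 for $r=2$.** The hypothesis gives $k\to\infty$ and $\log n\le2.36^k$. We use Theorem 2 with $\lambda=2.37<64/27$. It applies directly if $n\le k^5$.

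Otherwise, suppose that $G$ satisfies the conclusion of Lemma 9 and has a proper colouring with $n-2k+1$ colours. Repeatedly delete a star colour together with a common element of its sets. We reach a set $U$ of size $k^5$ with $\chi(G[U])\le|U|-2k+1$. By Theorem 2, such a set exists with probability at most
$$n^{k^5}\exp(-2.37^k)\le\exp\big(k^5\,2.36^k-2.37^k\big)=o(1).$$
The matching upper bound on $\chi(G)$ follows from (1). ∎

**Proof of Corollary 3.** Suppose that every colour class spans fewer than $\lambda^k$ edges. If $n>k^5$, put $N=\binom nk$ and apply Lemma 8 with $J=\lambda^k$, so that $\mathcal F'=\mathcal F$. A class that is not a star then has size at most
$$k^4N/n^2+(k+1)\lambda^k<N/n.$$
So the largest class is a star. Delete it together with a common element of its sets. Repeating this, we may assume that $n\le k^5$.

Fix $\lambda<\lambda'<64/27$. A colouring with $\zeta$ monochromatic edges is proper on $KG_{n,k}(1/2)$ with probability $2^{-\zeta}$. So Theorem 2 gives $\zeta\ge(\lambda')^k$. Some class therefore spans at least $(\lambda')^k/k^5\ge\lambda^k$ edges, a contradiction. ∎

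**Proof of Theorem 1 for even $r\ge4$.** Write $r=2j$, and put
$$t=\chi(KG^r_{n,k})-1,\qquad h=2k+t-1,\qquad s=\lceil2.37^k\rceil.$$
By (1), $t\ge1$ and
$$n\ge rk+(r-1)(t-1)=jh+(j-1)(t-1).$$
Applying (1) again gives $\chi(KG^j_{n,h})>t$.

Consider any $t$-colouring of $\binom{[n]}k$. Since $t=h-2k+1$, Corollary 3 shows that every $h$-set contains $s$ Kneser graph edges that are monochromatic in one common colour. Give the $h$-set that colour. Some $j$ pairwise disjoint $h$-sets then receive the same colour.

We obtain $j$ graphs with $s$ edges each, on disjoint ground sets, with all vertices of one colour. Choosing one edge from each graph gives $s^j$ distinct monochromatic edges of $KG^r_{n,k}$. If the colouring is proper on $KG^r_{n,k}(p)$, all of these are absent.

There are at most $n^{2ksj}$ choices for the $j$ graphs. Hence
$$\Pr\big[\chi(KG^r_{n,k}(p))\le t\big]\le n^{2ksj}(1-p)^{s^j}=o(1),$$
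because $j\ge2$ and $k\log n=o(s)$. ∎
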